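# The lowest degree of invariants of tensors and forms, and a converse to the contingency table bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pak and Panova bound Kronecker coefficients from above by counting contingency tables at the point of maximum entropy. We turn this idea into a lower bound. For every odd $d\ge3$ and all large $m$, we determine exactly the degrees in which $(\mathbb C^m)^{\otimes d}$ and $S^d\mathbb C^m$ have nonzero SL-invariants. This proves a conjecture of Amanov and Yeliussizov for all large $m$. We also prove a companion result for arbitrary shapes: a Kronecker coefficient of $S_n$ is positive whenever the product of the largest hook lengths of its three partitions is at most $\varepsilon n^2$. This is optimal up to the constant $\varepsilon$.

## 1. Introduction

### 1.1. The problem and previous work

Consider two classical actions:

- **tensors:** $\mathrm{SL}_m^{\,d}$ acting on $(\mathbb C^m)^{\otimes d}$;
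- **forms:** $\mathrm{SL}_m$ acting on $S^d\mathbb C^m$.

In which degrees is there a nonzero invariant polynomial? For even $d$ the lowest positive degree is $m$, by work of Cayley and Howe (see [BI]). For odd $d$ the lowest degree has been unknown, even for $m\times m\times m$ tensors and for cubic forms. Write $\delta_d(m)$ for the lowest degree in the tensor case. To my knowledge, the best previous results are these.

- Bürgisser and Ikenmeyer [BI], motivated by geometric complexity theory, proved $\delta_3(k^2)=k^3$. They also showed that the lowest degree for forms is $m+1$ when $d=m$ is odd.
- Amanov and Yeliussizov [AY, Theorem 1.1] proved $m\lceil m^{1/(d-1)}\rceil\le\delta_d(m)\le m^2$ for odd $d$. They showed that the lower bound is attained for some small $m$, for $m\in\{k^{d-1}-1,k^{d-1}\}$, and on an interval of length about $\sqrt k/2$ below $k^{d-1}$ when $k$ is even. These $m$ have density zero. See also [LZX].

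Amanov and Yeliussizov conjectured that their lower bound is always attained, except when $d=3$ and $m+2$ is an odd square, where it should be exceeded by $m$. They showed that part of this would follow from an Alon–Tarsi conjecture for Latin cubes.

### 1.2. The main theorem

Fix an odd $d\ge3$. A homogeneous invariant has degree $mk$ (tensors) or $mk/d$ (forms) for an integer $k$, its *weight*. Call $k$ *admissible* for $m$ if this degree is an integer. Let $a(m,k)$ be the dimension of the space of invariants of weight $k$. Put
$$M_k=k^{d-1}\quad\text{(tensors)},\qquad M_k=\binom{k-1}{d-1}\quad\text{(forms)}.$$
Call $(m,k)$ *exceptional* if $d=3$, $k$ is odd, and $\min(m,M_k-m)$ equals $2$ (tensors) or lies in $\{2,3\}$ (forms).

**Theorem 1.** There is $k_0(d)$ such that, for every $m\ge1$ and every admissible $k\ge k_0(d)$,
$$a(m,k)>0\iff m\le M_k\text{ and }(m,k)\text{ is not exceptional.}$$

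We will see that $a(m,k)=0$ whenever $m>M_k$. So for large $m$ the theorem determines all degrees of invariants. In particular:

**Corollary 2.** For all sufficiently large $m$,
$$\delta_d(m)=\begin{cases}m\lceil\sqrt m\rceil+m&\text{if }d=3\text{ and }m+2\text{ is an odd square},\\ m\lceil m^{1/(d-1)}\rceil&\text{otherwise.}\end{cases}$$
For forms, the lowest degree is $mk/d$, where $k$ is the least admissible, non-exceptional weight with $\binom{k-1}{d-1}\ge m$. For cubic forms it is asymptotic to $\frac{\sqrt2}{3}m^{3/2}$.

I have not computed $k_0(d)$. Thus, for each $d$, finitely many cases of the conjecture are not covered.

### 1.3. Arbitrary shapes

For $\lambda\vdash n$, let $\chi^\lambda$ be the irreducible character of $S_n$. Let $f^\lambda$ be its degree and $L_\lambda=\lambda_1+\lambda_1'-1$ the largest hook length. The Kronecker coefficient $g(\lambda^1,\dots,\lambda^d)$ is the multiplicity of the trivial character in $\prod_i\chi^{\lambda^i}$. For tensors, $a(m,k)$ is the Kronecker coefficient of $d$ copies of the rectangle $(k^m)$. The next theorem allows all shapes and any $d$.

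**Theorem 3.** There is an absolute constant $C$ such that, if $\lambda^1,\dots,\lambda^d\vdash n$ and $\vartheta:=n\prod_i(CL_{\lambda^i}/n)\le1$, then
$$e^{-n\vartheta}\le\frac{n!\,g(\lambda^1,\dots,\lambda^d)}{f^{\lambda^1}\cdots f^{\lambda^d}}\le e^{n\vartheta}.$$

**Corollary 4.** There is an absolute $\varepsilon>0$ such that $L_\lambda L_\mu L_\nu\le\varepsilon n^2$ implies:

1. $g(\lambda,\mu,\nu)>0$;
2. $\chi^\lambda\chi^\mu\chi^\nu$ contains every irreducible character;
3. $g(\lambda,\mu,\nu)$ can be approximated to relative error $\eta$ in deterministic time $\mathrm{poly}(n,1/\eta)$.

The order $n^2$ is optimal. Three copies of $(k^{k^2+1})$ have $g=0$ and $L^3\sim n^2$.

Uniform and Plancherel random partitions have $L_\lambda=O(\sqrt n\log n)$ with probability $1-o(1)$ [EL, VK]. So Corollary 4 applies to three random partitions, however they are coupled. This answers a question of Sellke [Se] and lowers the unspecified number of factors in his covering theorem to three. As a by-product, it proves [PP, Conjecture 10.2].

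The closest earlier result is due to Slonim [Sl]. He obtains sharper asymptotics in three cases: all three dimensions at least $\sqrt{n!}\,e^{-O(\sqrt n)}$, three staircases, and three squares. The first includes Plancherel random partitions but not uniform ones. In all three cases $L=O(\sqrt n)$.

### 1.4. Method

The key idea of Pak and Panova [PP, §§3, 5, 8] is to bound a multiplicity by a number of contingency tables, and to estimate that number at Barvinok's maximum entropy point. We write $a(m,k)$ as this entropy bound times an oscillatory integral. Such integrals are familiar in table counting [BH], but ours also contains Vandermonde factors. We move the contour until the phase is nearly constant.

Theorem 3 needs a different tool, a zero-free region for Schur functions. Sections 4 and 5 prove it. They are independent of Sections 2 and 3 and have their own notation.

## 2. From invariants to binary tables

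Take $q$ disjoint classes of $k$ vertices.

- For tensors, $q=d$, and a *cell* is a set with one vertex from each class.
- For forms, $q=1$, and a cell is any set of $d$ vertices.

Let $X$ be the set of cells and $N=|X|$. Each vertex lies in $M=M_k$ cells. An admissible weight $k$ corresponds to degree $n=qmk/d$. Put $p=m/M=n/N$.

The cells index a weight basis of the $\mathrm{GL}_k^q$-module $W=(\mathbb C^k)^{\otimes d}$, respectively $W=\Lambda^d\mathbb C^k$. The number $a(m,k)$ is the coefficient of $\prod_js_{(k^m)}(Z_j)$ in $h_n[Z_1\cdots Z_d]$, respectively of $s_{(k^m)}$ in $h_n[h_d]$. Apply the involution $\omega$ in each alphabet. Since $d$ is odd, these functions become $e_n[Z_1\cdots Z_d]$ and $e_n[e_d]$ [Mac, I.7–8]. Hence
$$a(m,k)=\text{multiplicity of }\det{}^m\otimes\dots\otimes\det{}^m\text{ in }\Lambda^nW=\dim(\Lambda^nW)^{\mathrm{SL}_k^q}.\tag{1}$$
Set $a(0,k)=1$. Since $\Lambda^{N-n}W$ is dual to $\Lambda^nW$ as an $\mathrm{SL}_k^q$-module, we get (compare [AY, §5])
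$$a(m,k)=0\ \text{ for }m>M,\qquad a(m,k)=a(M-m,k)\ \text{ for }m\le M.\tag{2}$$

The weight space relevant to (1) has a basis indexed by the sets of cells covering every vertex exactly $m$ times. These are binary contingency tables, or regular hypergraphs in the case of forms. The entropy bound is therefore $a(m,k)\le e^{NH(p)}$, where $H(p)=-p\log p-(1-p)\log(1-p)$. We prove a converse.

**Proposition 5.** Fix $\eta>0$. If $k$ is admissible and sufficiently large in terms of $d$ and $\eta$, and $\eta\le p\le1/2$, then
$$a(m,k)\ge\exp\big(NH(p)-O(k^2\log k)\big).$$

**Proof of Theorem 1.** By (2) we may assume $1\le m\le M_k/2$. Replacing $m$ by $M_k-m$ preserves admissibility. For fixed $m$, the set $S_m=\{k:a(m,k)>0\}$ is closed under addition, because invariants can be multiplied.

Suppose $m$ is large, and let $k_1$ be the least admissible weight with $M_{k_1}\ge2m$. Then $M_{k_1}\sim2m$. Every admissible $k\in[k_1,2k_1)$ therefore has $2^{-d-1}\le m/M_k\le1/2$, and lies in $S_m$ by Proposition 5. Every admissible $k\ge k_1$ is a sum of such weights. This proves the theorem for all $m\ge m_0(d)$ with $m\le M_k/2$.

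For the finitely many $m<m_0(d)$, we use the generic degree periods found in [BI, Theorems 2.3 and 3.4, and §§4–5]. They say that the gcd of the degrees of nonzero invariants is:

- $m/\gcd(m,d)$ for forms of odd degree $d\ge3$, except that it is twice this for $(d,m)=(3,2)$ and $(3,3)$;
- $m$ for tensors with $d=3$, except that it is $4$ for $m=2$.

For tensors, positivity for $d$ implies positivity for $d+2$, since $(\chi^\lambda)^2$ contains the trivial character. For $d=5$ and $m=2$, the character table of $S_6$ gives
$$a(2,3)=\tfrac1{720}\big(5^5-15\cdot3^5+40\cdot2^5+180-220\big)=1.$$
So the gcd is $m$ for all tensors with $d\ge5$.

An additively closed set of positive integers contains all large multiples of its gcd. Hence, for $m<m_0(d)$ and large admissible $k$, we have $k\in S_m$ exactly when $(m,k)$ is not exceptional. ∎

## 3. Proof of Proposition 5

Constants may depend on $d$ and $\eta$. We will choose a small $\delta>0$, then a large $B$, and finally let $k\to\infty$. Constants do not depend on $B$ unless marked so.

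### 3.1. The integral

For $\theta\in\mathbb R^{qk}$, put $u_x=\sum_{j\in x}\theta_j$. Let $E\subset\mathbb R^X$ be the space of these vectors $u$. Write $|u|$, $|u|_\infty$ and $\bar u$ for the Euclidean norm, the maximum norm and the mean. Vectors are multiplied entrywise.

Let $\mathcal R$ be the set of pairs of vertices in a common class, each with a fixed order. For $r=(j,l)\in\mathcal R$, let $Y$ be the set of cells containing $j$ but not $l$. For $x\in Y$, let $x'$ be $x$ with $j$ replaced by $l$. The number $M'=|Y|$ satisfies $M-M'=O(M/k)$. Define linear functionals
$$r(f)=\frac1{M'}\sum_{x\in Y}(f_x-f_{x'}),\qquad\ell_r(f)=\frac1{M'}\sum_{x\in Y}(f_x+f_{x'}).$$
For $u\in E$ and $x\in Y$, we have $u_x-u_{x'}=\theta_j-\theta_l=r(u)$. Put
$$\varphi(t)=(1-p)e^{-ipt}+pe^{i(1-p)t},\qquad F(u)=\prod_{x\in X}\varphi(u_x)\prod_{r\in\mathcal R}4\sin^2\frac{r(u)}2.$$

The character of $\Lambda W$ is $\prod_x(1+e^{iu_x})$. Replacing each factor by $1-p+pe^{iu_x}$ multiplies its degree $n$ part by $e^{-NH(p)}$. Also $m\sum\theta_j=p\sum u_x$. So (1) and Weyl's integration formula give
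$$a(m,k)=e^{NH(p)}(k!)^{-q}\int F\,d\theta,\tag{3}$$
where $d\theta$ is the Haar probability measure on $(\mathbb R/2\pi\mathbb Z)^{qk}$.

Let $A=\int|F|\,d\theta$. Restricting the $j$-th angle of each class to $[2j,2j+1]\cdot k^{-d-1}$ shows that
$$A\ge e^{-O(k^2\log k)}.\tag{4}$$
It therefore suffices to prove $\int F\,d\theta\ge e^{-O(k)}A$.

### 3.2. Localization

Let $\|t\|$ be the distance from $t$ to $2\pi\mathbb Z$. Since $|\varphi(t)|^2=1-4p(1-p)\sin^2(t/2)$,
$$|\cos(t/2)|\le|\varphi(t)|\le e^{-c\|t\|^2}.\tag{5}$$
Call $\theta$ *good* if $\|u_x\|<\delta$ for all $x$.

**Lemma 6.** Under the probability measure $|F|\,d\theta/A$, the point $\theta$ is good with probability at least $1-e^{-c_\delta k^2}$, where $c_\delta>0$.

*Proof.* By (4) and (5), we have $\sum_x\|u_x\|^2=O(k^2\log k)$ outside an event of probability $e^{-k^2}$. In that case some cell has $\|u_x\|=o(1)$, and each class has a vertex $l$ with $\sum_{x\ni l}\|u_x\|^2\le Ck\log k$. If in each class every angle is within $\delta/(3d)$ of $\theta_l$ modulo $2\pi$, then $\theta$ is good.

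By a union bound it now suffices to treat one ordered pair $(j,l)$ in a class. Condition on all angles except $\theta_j$, and assume $\sum_{x\in Y}\|u_{x'}\|^2\le Ck\log k$. This sum does not involve $\theta_j$. Put $t=\theta_j-\theta_l$. We claim that $\|t\|>\delta/(3d)$ has conditional probability at most $e^{-c\delta^2M}$.

The conditional density is proportional to the product $f(t)$ of the factors of $|F|$ that involve $\theta_j$. For $x\in Y$ we have $\|u_x\|^2\ge\|t\|^2/2-\|u_{x'}\|^2$. Hence
$$f(t)\le\exp\big(-c\delta^2M+O(k\log k)\big)\quad\text{when }\|t\|>\delta/(3d).$$

Next, average $\log f$ over $0\le t\le1/k$. By (5), the cells $x\in Y$ with $\|u_{x'}\|\le1$ contribute at least $-O(k\log k+M/k^2)$. There are $O(k\log k+M/k)$ other factors, including the sine factors. Each contributes at least $-O(\log k)$, because this bounds the average of $\log|\sin(t/2)|$ over any interval of length $1/k$. Jensen's inequality gives $\int f\ge e^{-o(M)}$. This proves the claim, and $M\ge ck^2$ gives the lemma. ∎

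Let $U=\{u\in E:|u|_\infty<\delta\}$. A good $\theta$ has a real representative whose angles lie within $2\delta$ of a fixed angle in each class. For small $\delta$, all its $u_x$ are then within $\delta$ of the same multiple of $2\pi$. Subtracting that multiple gives a point of $U$. It does not change $F$, because $pN$ is an integer.

The homomorphism $\theta\mapsto u$ sends Haar measure to Haar measure on $E/(E\cap2\pi\mathbb Z^X)$. So there is $\gamma>0$ with
$$\int_{\rm good}F\,d\theta=\gamma\int_UF\,du,\qquad\int_{\rm good}|F|\,d\theta=\gamma\int_U|F|\,du.\tag{6}$$

### 3.3. A Gaussian reference measure

Put $\kappa=p(1-p)$ and $\rho=k/\sqrt N$. Since $N\ge ck^3$,
$$\rho=O(k^{-1/2}),\qquad N\rho^4=O(k),\qquad\sqrt N\rho^3=k\rho^2=O(1).\tag{7}$$
Let
$$F_0(u)=e^{-\kappa|u|^2/2}\prod_rr(u)^2,\qquad Z_0=\int_EF_0\,du.$$
From now on, $\Pr$ and $\mathbb E$ refer to the density $F_0/Z_0$.

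Write $u_x=\bar u+\sum_{j\in x}\alpha_j$, where $\alpha$ sums to zero on each class. Then $|u|^2=N\bar u^2+M'\sum\alpha_j^2$. Thus $\sqrt{\kappa N}\,\bar u$ is a standard Gaussian. On each class, $\sqrt{\kappa M'}\,\alpha$ is the spectrum of a standard Gaussian traceless Hermitian matrix. These variables are independent.

We use two standard facts [AGZ]. The tail bound for the norm of a Gaussian matrix gives a constant $B_0$ with
$$\Pr(|u|_\infty>B\rho)\le e^{-cB^2k}\qquad(B\ge B_0).\tag{8}$$
Call a function on $E$ *symmetric* if it is invariant under $S_k^q$. Gaussian concentration and the Hoffman–Wielandt inequality give, for symmetric $\Lambda$-Lipschitz $f$,
$$\Pr(|f-\mathbb Ef|>t)\le2e^{-\kappa t^2/(2\Lambda^2)}.\tag{9}$$

### 3.4. Moving the contour

Let $\Pi$ be the orthogonal projection onto $E$. If $\bar f_j$ is the mean of $f$ over the cells containing $j$, then
$$(\Pi f)_x=\bar f+\frac M{M'}\sum_{j\in x}(\bar f_j-\bar f).$$
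One checks this separately on $E$ and on $E^\perp$. In particular, $|\Pi f|_\infty\le C|f|_\infty$. Define
$$\tau=\frac{2p-1}6,\qquad b=\frac{4\tau|\mathcal R|}{\kappa N}=O(\rho^2),\qquad v(u)=\tau\,\Pi(u^2)+b\mathbf 1\in E.$$
The functional $r$ is the scalar product with a vector of $E$. So
$$r(v)=\tau\,r(u^2)=\tau\,r(u)\,\ell_r(u).\tag{10}$$
The group $S_k^q$ is transitive on cells. This and Cauchy–Schwarz give
$$\sum_r\ell_r(u)=2|\mathcal R|\bar u,\qquad\sum_r\big(r(u)^2+\ell_r(u)^2\big)\le\frac{4|\mathcal R|}N|u|^2=O(\rho^2|u|^2).\tag{11}$$

The Taylor expansion of $\log\varphi$ is $-\kappa t^2/2+i\kappa\tau t^3+c_4t^4+\cdots$, with $c_4$ real. Define convergent power series $\psi$ and $\xi$, vanishing at the origin, by
$$\log\varphi(t+iy)=-\tfrac\kappa2t^2+i\kappa(\tau t^3-ty)+\psi(t,y),$$
$$4\sin^2\tfrac{t(1+i\tau\ell)}2=t^2\exp\big(2i\tau\ell+\xi(t,\ell)\big).$$
Then
$$\psi=\tfrac\kappa2y^2-3\kappa\tau t^2y+c_4t^4+\cdots,\qquad\xi=\tau^2\ell^2-\tfrac1{12}t^2+\cdots.\tag{12}$$
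The omitted monomials $t^ay^{a'}$ of $\psi$ have $a+2a'\ge5$. Those of $\xi$ have degree at least $3$. All displayed coefficients in (12) are real.

For $u\in U$ and $\zeta\in[0,1]$, equation (10) gives $F(u+i\zeta v)=F_0(u)e^{i\Theta+R}$, where
$$\Theta=\kappa\sum_x(\tau u_x^3-\zeta u_xv_x)+2\tau\zeta\sum_r\ell_r(u),$$
$$R=\sum_x\psi(u_x,\zeta v_x)+\sum_r\xi\big(r(u),\zeta\ell_r(u)\big).$$
The phase $\Theta$ is real. It vanishes when $\zeta=1$, by (11), the choice of $b$, and the identity $\langle u,\Pi(u^2)\rangle=\sum u_x^3$. This is the purpose of the shift.

By (12), $|\psi|\le C(t^4+y^2)$ and $|\xi|\le C(t^2+\ell^2)$. Both $|v|^2$ and $\rho^2|u|^2$ are $O(\sum u_x^4+N\rho^4)$. So (7) and (11) yield
$$|R|\le C_1\Big(\sum_xu_x^4+k\Big),\tag{13}$$
with $C_1$ independent of $\delta$.

Now take a smooth function $\zeta:E\to[0,1]$ with compact support in $U$, equal to $1$ for $|u|_\infty\le\delta/2$, and with $|\nabla\zeta|=O(1/\delta)$. Since $F$ is entire, Stokes' theorem gives
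$$\int_UF(u)\,du=\int_UF(u+i\zeta v)J(u)\,du=Z_0\,\mathbb E\big[1_Ue^{i\Theta+R}J\big].\tag{14}$$
Here
$$J=\det\nolimits_E\big(I+2i\tau\zeta A_u+iv(\nabla\zeta)^{\mathsf T}\big),\qquad A_uh=\Pi(uh).$$
The operator $A_u$ is self-adjoint on $E$, with norm at most $|u|_\infty$. The last term has rank one and norm $k^{O(1)}$. Since $\dim E=O(k)$, we get $|J|\le e^{O(k)}$.

### 3.5. The tail

Put $G(u)=\big(\sum_x\min(u_x^2,\delta^2)^2\big)^{1/2}$. This function is symmetric and $2\delta$-Lipschitz. By (7) and (8), $\mathbb EG^2=O(k)$. Also $G^2\le2\mathbb EG^2+2(G-\mathbb EG)^2$. So (9) lets us fix $\delta$ so small that $\mathbb Ee^{2C_1G^2}\le e^{O(k)}$.

Let $K=\{u\in E:|u|_\infty\le B\rho\}$. On $U$ we have $G^2=\sum u_x^4$. Thus (13) with $\zeta=0$ gives the first bound below, and (13), (8) and Cauchy–Schwarz give the second:
$$\int_U|F|\,du\le Z_0e^{C_2k},\qquad\mathbb E\big[1_{U\setminus K}|e^RJ|\big]\le e^{C_2k-cB^2k/2}.\tag{15}$$

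### 3.6. The main term

For large $k$ we have $\zeta=1$ near $K$, so $\Theta=0$ there. On $K$ write
$$R+\operatorname{tr}\log(I+2i\tau A_u)=P+iQ,$$
with $P$ and $Q$ real. Both functions are symmetric. Replacing $u$ by $-u$ fixes $v$ and conjugates the left side, so $Q$ is odd.

We claim that on $K$, the function $P$ is $O_B(1)$-Lipschitz and $Q$ is $O_B(\rho)$-Lipschitz. Differentiate along a unit vector $h\in E$, and use (7).

- **Cell terms.** We have $u_x=O_B(\rho)$, $v_x=O_B(\rho^2)$ and $|D_hv|=O_B(\rho)$. By (12), $\partial_t\psi=O_B(\rho^3)$ and $\partial_y\psi=O_B(\rho^2)$. The sum contributes $O_B(\sqrt N\rho^3)=O_B(1)$. Its imaginary part gains a factor $\rho$, because the leading coefficients are real.
- **Pair terms.** We have $\nabla\xi=O_B(\rho)$. By (11), $\sum_r(|r(h)|+|\ell_r(h)|)=O(k\rho)$. The sum contributes $O_B(k\rho^2)=O_B(1)$. Again the imaginary part gains a factor $\rho$.
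- **The trace.** The inverse of $I+2i\tau A_u$ has norm at most $1$. So the derivative is bounded by a constant times the trace norm of $A_h$. By transitivity, $\Pi_{xx}=\dim E/N$. The trace norm is therefore at most $\sum_x|h_x|\Pi_{xx}=O(k/\sqrt N)=O(\rho)$.

This proves the claim. Extend $P$ and $Q$ to $E$ by composing with the nearest-point projection onto the convex set $K$. This preserves symmetry, oddness and the Lipschitz constants. Thus $\mathbb EQ=0$. By (9) and $\Pr(K)\ge1/2$,
$$\mathbb E[e^PQ^2]\le(\mathbb Ee^{2P})^{1/2}(\mathbb EQ^4)^{1/2}\le C_B\rho^2e^{\mathbb EP},\qquad\mathbb E[1_Ke^P]\ge c_Be^{\mathbb EP}.$$
Since $\cos Q\ge1-Q^2/2$ and $\rho\to0$, for large $k$ we have
$$\operatorname{Re}\mathbb E[1_Ke^{P+iQ}]\ge\tfrac12\mathbb E[1_Ke^P]\ge e^{-C_3k}.$$
For the last step, restrict to $|u|_\infty\le B_0\rho$ and use (7), (8), (13) and $|J|\ge1$ on $K$. In particular, $C_3$ does not depend on $B$.

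Choose $B$ with $cB^2/2>C_2+C_3+1$. Then (14) and (15) give
$$\operatorname{Re}\int_UF\,du\ge\tfrac12Z_0e^{-C_3k}\ge e^{-O(k)}\int_U|F|\,du.$$
By (6) and Lemma 6,
$$\int F\,d\theta\ge\big(e^{-O(k)}-e^{-c_\delta k^2}\big)A.$$
Together with (3) and (4), this proves Proposition 5, and hence Theorem 1. ∎

## 4. A zero-free region for Schur functions

Regard symmetric functions as polynomials in the power sums, and set $p_1=1$. Write $\hat\chi^\lambda=\chi^\lambda/f^\lambda$ and $(x)_r=x(x-1)\cdots(x-r+1)$. By Frobenius' formula,
$$P_\lambda(p):=\frac{s_\lambda(1,p_2,p_3,\dots)}{s_\lambda(1,0,0,\dots)}=\sum_{\sigma\in S_n}\hat\chi^\lambda(\sigma)\prod_{\text{cycles }c\text{ of }\sigma}p_{\operatorname{length}(c)}.$$

**Theorem 7.** Let $L=L_\lambda$ and $A=10^5$. If $|p_j|\le(AL)^{1-j}$ for all $j\ge2$, then $P_\lambda(p)\ne0$.

*Proof.* We first control a single row. We then add rows one at a time, using a discrete form of Cauchy's method of majorants.

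**Step 1: one row.** Let $\Delta$ be the forward difference. On functions $f:\{0,\dots,L\}\to\mathbb C$ use the norm
$$\|f\|=\sum_{r=0}^L\frac{(13L)^r}{r!}\max_{0\le x\le L-r}|\Delta^rf(x)|.$$
It is submultiplicative, by the discrete Leibniz rule. Let $Tf(x)=xf(x-1)$, with $Tf(0)=0$. From
$$\Delta^r(Tf)(x)=x\Delta^rf(x-1)+r\Delta^{r-1}f(x)$$
we get $\|T\|\le14L$.

Put $S_qf=T(qf)$. The continuous map
$$q\mapsto1-q\sum_{j\ge2}p_jS_q^{j-1}1$$
sends the ball $\|q-1\|\le1/400$ into itself, because $2\sum_{j\ge2}(28/A)^{j-1}<1/400$. By Brouwer's theorem it has a fixed point $q$, and $\|\log q\|\le1/200$.

Let $w(x)=\sum_{r\le L}\Delta^r(\log q)(0)\,(x)_r/r!$ be the polynomial interpolating $\log q$. Let $\phi$ be the exponential of a polynomial with $\phi(0)=1$ and $\phi(x)/\phi(x+1)=e^{w(x)}$. The fixed-point equation says
$$\phi(x+1)=\sum_{j\ge1}p_j\,(x)_{j-1}\,\phi(x+1-j)\qquad(x=0,\dots,L).$$
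This is Newton's recurrence for $x!\,h_x(p)$. Hence $\phi(x)=x!\,h_x(p)$ for $x=0,\dots,L$.

**Step 2: determinants.** Define entire symmetric functions
$$\Phi(x_1,\dots,x_s)=\frac{\det[(x_i)_c\,\phi(x_i-c)]}{\det[(x_i)_c]}\qquad(1\le i\le s,\ 0\le c<s),$$
with $\Phi(\varnothing)=1$. The denominator is the Vandermonde determinant. Let $N=\lambda_1'\le L$ and $l_i=\lambda_i+N-i\in[1,L]$. The Jacobi–Trudi identity gives $P_\lambda(p)=\Phi(l_1,\dots,l_N)$.

Put
$$\Phi_s(t)=\Phi(l_1+t,\dots,l_s+t),\qquad\Phi_s(t,y)=\Phi(l_1+t,\dots,l_s+t,y+t).$$
With $a=l_{s+1}$ we have $\Phi_{s+1}(t)=\Phi_s(t,a)$. Apply the Desnanot–Jacobi identity to the last two rows and the first and last columns. Since $(x)_{c+1}=x(x-1)_c$, it gives
$$(y-a)\,\Phi_{s+1}(t,y)\,\Phi_s(t-1)=(y+t)\,\Phi_s(t,a)\,\Phi_s(t-1,y)-(a+t)\,\Phi_s(t,y)\,\Phi_s(t-1,a).\tag{16}$$

**Step 3: induction.** Let $R=6L$ and $z_s=R-5s$. For $f=\sum f_{ij}t^iy^j$, define the majorant $[f](z)=\sum|f_{ij}|R^jz^i$. We prove the following for $0\le s\le N-1$.

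*On the polydisc $|t|\le z_s$, $|y|\le R$, the four factors in*
$$r_s(t,y)=\frac{\Phi_s(t-1,y)\,\Phi_s(t)}{\Phi_s(t,y)\,\Phi_s(t-1)}$$
*are nonzero, and $r_s=e^{w_s}$ with $[w_s](z_s)\le(1+3/R)^s/200$.*

This bound is at most $e^{1/2}/200<1/100$. For $s=0$ we have $w_0=w(t+y-1)$. Since $2R+L=13L$, we get $[w_0](R)\le\|\log q\|\le1/200$.

Assume the statement for some $s\le N-2$, and let $W=[w_s]$. By (16),
$$\frac{\Phi_{s+1}(t,y)}{\Phi_{s+1}(t)}=\frac{\Phi_s(t,y)}{\Phi_s(t)}D(t,y),\qquad D=\frac{(y+t)r_s(t,y)-(a+t)r_s(t,a)}{y-a}.$$
Since $|a|\le R/2$, taking the divided difference in $y$ at $a$ multiplies majorants by at most $2/R$. The function $D-1$ is the divided difference of $(y+t)(r_s-1)$. So $[D-1]$ is bounded coefficientwise by $2(1+z/R)(e^W-1)$, which is less than $0.05$ at $z=z_s$.

Thus $D\ne0$ on the polydisc, which gives the required nonvanishing for $s+1$. Moreover, $[\log D]$ is bounded coefficientwise by
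$$G(z)=-\log\big(1-2(1+z/R)(e^{W(z)}-1)\big).$$
Differentiation gives $G'\le5W'+3W/R$ on $[0,z_s)$.

We may take $w_{s+1}=w_s+\log D(t-1,y)-\log D(t,y)$. The majorant of $(t-1)^i-t^i$ is $(z+1)^i-z^i$. So at $z=z_{s+1}$,
$$\begin{aligned}[w_{s+1}](z)&\le W(z)+G(z+1)-G(z)\\&\le W(z)+5\big(W(z+1)-W(z)\big)+\tfrac3RW(z+1)\\&\le(1+\tfrac3R)\,W(z+5).\end{aligned}$$
The last step uses that $W$ is convex and increasing. This completes the induction. Finally, $P_\lambda(p)=\Phi_{N-1}(0,l_N)\ne0$. ∎

## 5. Proof of Theorem 3

Describe a conjugacy class of $S_n$ by the list $\alpha=(\alpha_1,\dots,\alpha_r)$ of its cycle lengths that are at least $2$. Put $|\alpha|=\sum\alpha_i$ and $\|\alpha\|=|\alpha|-r$. Then $r\le\|\alpha\|$ and $|\alpha|\le2\|\alpha\|$.

For a class function $f$ with $f(\mathrm{id})=1$, define its cumulants $f^c$ by
$$f(\alpha)=\sum_\pi\prod_{B\in\pi}f^c(\alpha_B).$$
Here $\pi$ runs over the set partitions of $\{1,\dots,r\}$, and $\alpha_B$ is the sublist indexed by $B$. Call $f$ *$a$-clustering* if
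$$|f^c(\alpha)|\le r!\,n^{1-r}a^{\|\alpha\|}\quad\text{for all nonempty }\alpha\text{ with }|\alpha|\le n.$$

All constants below are absolute. We use three elementary facts:

- There are $b^{b-2}$ trees on $b$ labelled vertices. This number is at least $(b-1)!$ and at least $b!/2^{b-1}$.
- Summing over forests on $b$ labelled vertices, $\sum_Fx^{|F|}\le(1+bx)^b$, where $|F|$ counts edges. To see this, root each tree and let each vertex choose a parent or no parent.
- $(n)_k\ge(n/e)^k$ for $k\le n$.

**Lemma 8.** If $f$ is $a$-clustering and $h$ is $b$-clustering, then $fh$ is $Cab$-clustering.

*Proof.* Multiply the two cumulant expansions, and group the pairs $(\pi,\pi')$ by their join. This shows that $(fh)^c(\alpha)$ is the sum over the pairs whose join has one block (the Leonov–Shiryaev formula). Replacing blocks by trees gives
$$|(fh)^c(\alpha)|\le(ab)^{\|\alpha\|}\sum_{F,F'}(2/n)^{|F|+|F'|},$$
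over pairs of forests on $r$ vertices with connected union. Choose a spanning tree in the union, and record which forest each of its edges comes from. The remaining edges form two forests. So the sum is at most
$$r^{r-2}(4/n)^{r-1}(1+2r/n)^{2r}\le r!\,n^{1-r}(16e)^r.\qquad∎$$

**Lemma 9.** The class function $E(\alpha)=n^{|\alpha|}/(n)_{|\alpha|}$ is $C$-clustering.

*Proof.* The polynomial $Y(x)=\sum_{k\le n}x^k/(k!\,(n)_k)$ satisfies $nY'-xY''\equiv Y\pmod{x^n}$. Write $Y'/Y=\sum_j\beta_jn^{-2j-1}x^j$. Then $\beta_0=1$ and
$$\beta_j=\frac n{n-j}\sum_{i=0}^{j-1}\beta_i\beta_{j-1-i}\qquad(1\le j<n).$$
By induction, $0\le\beta_j\le\mathrm{Cat}_j\,n^{j+1}/(n)_{j+1}\le30^j$, where $\mathrm{Cat}_j$ is the Catalan number.

Let $k=|\alpha|$. The exponential formula for $Y(nx)$ expresses $E(\alpha)$ as a sum over the set partitions of the $k$ moved points. A block of size $b$ has weight
$$(b-1)!\,n^{1-b}\beta_{b-1}\le b^{b-2}(30/n)^{b-1}.$$
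The cumulant $E^c(\alpha)$ is the part of this sum in which the blocks connect all $r$ cycles. It is therefore at most $\sum_F(30/n)^{|F|}$, over the forests on the $k$ points that connect the cycles.

Each such forest contains $r-1$ edges forming a spanning tree on the cycles. There are at most $k^{r-1}\prod\alpha_i\le r!\,(2e)^k$ choices for these edges. The remaining edges contribute a factor of at most $31^k$. Thus $|E^c(\alpha)|\le r!\,n^{1-r}C^{\|\alpha\|}$. ∎

**Lemma 10.** The function $\hat\chi^\lambda$ is $(CL_\lambda/n)$-clustering.

*Proof.* Let $L=L_\lambda$, and suppose $|p_j|\le(2AL)^{1-j}$ for $j\ge2$. The polynomial $z\mapsto P_\lambda\big((z^{j-1}p_j)_j\big)$ has degree less than $n$ and constant term $1$. By Theorem 7 it has no zero in $|z|\le2$. Factoring it gives $|\log P_\lambda(p)|\le n\log2$, for the branch that vanishes at the origin.

Put $f(\alpha)=(n)_{|\alpha|}\hat\chi^\lambda(\alpha)$. Let $z_\alpha$ be the centralizer order of cycle type $\alpha$ in $S_{|\alpha|}$, so that $z_\alpha\le r!\,2^{\|\alpha\|}$. The coefficient of $p_\alpha$ in $P_\lambda$ is $f(\alpha)/z_\alpha$. By the exponential formula, its coefficient in $\log P_\lambda$ is $f^c(\alpha)/z_\alpha$. Cauchy's estimate gives
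$$|f^c(\alpha)|\le r!\,n\,(4AL)^{\|\alpha\|}.$$
So $n^{-|\alpha|}f(\alpha)$ is $(4AL/n)$-clustering. Multiply it by $E$ and apply Lemmas 8 and 9. ∎

*Remark.* Summing the cumulants gives $|\hat\chi^\lambda(\alpha)|\le(CL_\lambda/n)^{\|\alpha\|}$. For $L_\lambda=O(\sqrt n)$ this is the Moore–Russell conjecture, first proved by Teyssier [T]. We need the cumulant bound itself, because the character sum can have large cancellation.

The last lemma uses the standard induction behind the Lovász local lemma; see [SS].

**Lemma 11.** There is $C_0\ge1$ such that, if $f$ is $a$-clustering and $C_0an\le1$, then $Z=\sum_{\sigma\in S_n}f(\sigma)$ is nonzero and $\big|\log|Z|\big|\le C_0an^2$.

*Proof.* Let $w_1=1$. For $2\le k\le n$, let $w_k$ be the sum of $f^c$ over the derangements of $k$ points. Let $Z_j=\sum_\pi\prod_{B\in\pi}w_{|B|}$, over the set partitions of $\{1,\dots,j\}$. Expanding every $f(\sigma)$ in cumulants shows that $Z=Z_n$.

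Sum over the compositions $\alpha$ of $k$ into parts at least $2$. There are at most $2^k$ of them, and each has $r\le k/2$ parts. Hence
$$|w_k|\le\sum_\alpha\frac{k!}{r!\prod\alpha_i}|f^c(\alpha)|\le k!\,n^{1-k}(4an)^{k/2}.$$
Removing the block containing $j$ gives
$$Z_j=Z_{j-1}+\sum_{k=2}^j\binom{j-1}{k-1}w_kZ_{j-k}.$$
Suppose all earlier ratios $Z_i/Z_{i-1}$ have modulus at least $1/2$. If $C_0$ is large, then
$$\Big|\frac{Z_j}{Z_{j-1}}-1\Big|\le\sum_{k\ge2}k\,2^{k-1}(4an)^{k/2}\le Can\le\frac12.$$
By induction this holds for all $j\le n$, and the lemma follows. ∎

**Proof of Theorem 3.** By Lemmas 8 and 10, $f=\prod_i\hat\chi^{\lambda^i}$ is $a$-clustering with $a=\prod_i(C_1L_{\lambda^i}/n)$, for an absolute $C_1\ge2$. Also
$$\sum_\sigma f(\sigma)=\frac{n!\,g(\lambda^1,\dots,\lambda^d)}{\prod_if^{\lambda^i}}\ge0.$$
Take $C=C_0C_1$, so that $C_0an\le\vartheta$, and apply Lemma 11. ∎

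**Proof of Corollary 4.** Take $\varepsilon=C^{-4}$. Part 1 is Theorem 3 with three factors, for which $\vartheta\le1/2$. Part 2 is Theorem 3 with an arbitrary fourth factor, whose largest hook length is at most $n$.

For part 3 we use Barvinok's interpolation method [B]. Let $f=\hat\chi^\lambda\hat\chi^\mu\hat\chi^\nu$, and let $a$ be as above. For $|z|\le2$, the function $z^{\|\alpha\|}f(\alpha)$ is $2a$-clustering. By Lemma 11, its sum $Z(z)$ over $S_n$ has no zero in $|z|\le2$. Since $\deg Z<n$, the Taylor polynomial of $\log Z$ of order $j$ approximates $\log Z(1)$ to within $n2^{-j}$. Take $j=O(\log(n/\eta))$.

This Taylor polynomial involves only classes with $|\alpha|\le2j$. For these, the branching rule gives
$$\chi^\lambda(\alpha)=\sum_{\beta\vdash|\alpha|}\chi^\beta(\alpha)f^{\lambda/\beta}.$$
There are $e^{O(\sqrt j)}$ relevant pairs $(\alpha,\beta)$. The small characters are computed by the Murnaghan–Nakayama recursion, and the skew dimensions by Aitken's determinant. The total time is polynomial in $n$ and $1/\eta$. ∎
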